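# Finite patterns of $\Sigma_k$-conservativity, and the logic of $\Sigma_2$-conservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinsey proved that, for $k\ge2$, the set of $\Pi_k$ sentences that are $\Sigma_k$-conservative over PA is $\Pi^0_2$-complete. We show that this is the two-point case of a realization theorem for finite posets, and we determine exactly which posets it holds for. We then characterize all provable, and all true, propositional laws of $\Sigma_k$-conservativity, allowing nesting and variables for $\Pi_k$ sentences. Both sets of laws are decidable. For $k=2$ this answers a question of Ignatiev from 1991. The logic of $\Sigma_2$-conservativity turns out not to be finitely axiomatizable.

## 1. Results

Throughout, $k\ge 2$ and $T$ is a consistent c.e. extension of PA in the language of arithmetic. Write $\varphi\rhd\psi$ for the $\Pi_2$ sentence

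> every $\Sigma_k$ sentence provable in $T+\psi$ is provable in $T+\varphi$.

Thus $\psi$ is $\Sigma_k$-conservative over $T$ iff $\top\rhd\psi$ is true.

### 1.1 Previous results

Answering a question of Guaspari [2], Quinsey [1, Corollary 2.8] proved that $\{\psi\in\Pi_k:\top\rhd\psi\}$ is $\Pi^0_2$-complete. The dual result is due to Solovay and Hájek. See Lindström [3] and Hájek [4] for later treatments. Particular configurations have also been realized: dense chains (Lindström [5]), sentences conservative over several theories (Kurahashi, Okawa, Shavrukov and Visser [6]), and doubly conservative sentences (Solovay, in [2]; Kogure and Kurahashi [7]).

The general laws of a conservativity relation form its modal logic. Hájek and Montagna [8] showed that the logic of $\Pi_1$-conservativity is the finitely axiomatized logic ILM. Ignatiev [9] determined the logics of $\Pi_k$-conservativity for $k\ge2$ and of $\Sigma_k$-conservativity for $k\ge3$, with variables ranging over arbitrary sentences. He asked for the logics of $\Sigma_1$- and $\Sigma_2$-conservativity. Okawa [10, §5.1] records both as open, and I know of no later solution.

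### 1.2 New results

An *upset* is an upward closed set. Given sentences $\varphi_w$, write $\varphi_Z=\bigvee_{w\in Z}\varphi_w$.

**Theorem 1.** Let $(W,\le)$ be a nonempty finite poset in which the elements above any given element form a chain. For each pair $x<z$ let $Q_{xz}$ be a $\Pi_2$ sentence. Let $S$ be the reflexive transitive closure of $\{(x,z):Q_{xz}\text{ is true}\}$. From the poset and the $Q_{xz}$ one can compute sentences $\varphi_w$ $(w\in W)$ such that:

1. PA proves that exactly one $\varphi_w$ holds.
2. For each upset $Z$, $\varphi_Z$ is PA-equivalent to a $\Pi_k$ sentence, which one can also compute.
3. For all $X,Z\subseteq W$, the sentence $\varphi_X\rhd\varphi_Z$ is true iff $\forall x\in X\,\exists z\in Z\ xSz$.

For $W=\{x<z\}$, the $\Pi_k$ sentence $\varphi_z$ is $\Sigma_k$-conservative iff $Q_{xz}$ is true. This is Quinsey's theorem for $T$. The hypothesis is sharp: the conclusion fails for every finite poset that violates the chain condition (§4).

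**Corollary 2.** Let $\preceq$ be any $\Pi^0_2$ preorder on $\omega$. Given $a_1,\dots,a_n$, one can compute $\Pi_k$ sentences $\psi_1,\dots,\psi_n$ such that $\psi_i\rhd\psi_j$ is true iff $a_i\preceq a_j$.

This is completeness under the finitary reducibility of Miller and Ng [12]. It cannot be improved to a single computable map $a\mapsto\psi_a$, because no $\Pi^0_2$ equivalence relation is complete under such maps [11].

We now turn to nested statements. *Modal formulas* are built from ordinary variables and *$\Pi$-variables* using $\bot$, Boolean connectives and $\rhd$. Put $\Box A=\neg A\rhd\bot$ and $\Diamond A=\neg\Box\neg A$. A *realization* $*$ sends ordinary variables to arbitrary sentences and $\Pi$-variables to $\Pi_k$ sentences. It commutes with the connectives and with $\rhd$.

Write $R[w]=\{x:wRx\}$. A **$k$-frame** is a finite structure $(W,R,\le,(S_w)_{w\in W})$ such that:

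- **(F1)** $R$ is transitive and irreflexive.
- **(F2)** $\le$ is a preorder, and any two elements above a common element are comparable.
- **(F3)** $S_w$ is a preorder on $R[w]$ contained in $\le$.
- **(F4)** If $w\le v$, then $R[w]=R[v]$ and $S_w\subseteq S_v$. For $k\ge3$ we require $S_w=S_v$.

A **$k$-model** adds a valuation in which each $\Pi$-variable holds on an upset. Forcing is classical for the connectives, and Veltman's clause [14] is used for $\rhd$:
$$w\Vdash A\rhd B\iff\forall x\in R[w]\,\big(x\Vdash A\Rightarrow\exists z\,(xS_wz\text{ and }z\Vdash B)\big).$$
A formula is *$k$-valid* if it is forced at every world of every $k$-model.

**Theorem 3.** Let $T$ be $\Sigma_1$-sound. For a modal formula $F$, the following are equivalent, and it is decidable whether they hold.

1. $F$ is $k$-valid.
2. $\mathrm{PA}\vdash F^*$ for every realization.
3. $T\vdash F^*$ for every realization.

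**Theorem 4.** Let $\mathbb N\models T$. Then $F^*$ is true for some realization iff some $k$-model has a world $r\Vdash F$ and a set of worlds $Z\ni r$ such that:

- (i) $r\le z\le r$ for all $z\in Z$;
- (ii) for each subformula $C\rhd D$ of $F$ forced at $r$, if some world of $Z$ forces $C$, then some world of $Z$ forces $D$.

This condition on $F$ is decidable.

By Theorem 3, the logic of $\Sigma_2$-conservativity over PA is the set of $2$-valid formulas without $\Pi$-variables.

**Theorem 5.** This logic is not finitely axiomatizable under modus ponens, necessitation and substitution. It has no axiomatization with a bounded number of variables per axiom.

For $k\ge3$ and formulas without $\Pi$-variables, Theorem 3 describes Ignatiev's logic, and no novelty is claimed for that case. The new cases are $k=2$, and formulas with $\Pi$-variables for every $k$. We do not treat $\Sigma_1$-conservativity, or the base theories weaker than PA that [1] also allows.

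## 2. Conventions

Fix a primitive recursive axiom set for $T$ that provably contains PA. In arithmetic, $\Box$ denotes the usual provability predicate of $T$. We use the standard formalizations in PA of partial truth definitions, $\Sigma_1$-completeness, Lindenbaum's lemma and the second incompleteness theorem [15, 16]. PA proves that every theorem has arbitrarily large proofs. Formula classes are taken up to PA-provable equivalence, so they are closed under bounded quantification.

Provably in PA, $\varphi\rhd\psi$ holds iff every $\Pi_k$ sentence consistent with $T+\varphi$ is consistent with $T+\psi$. Hence PA proves the following.

- **(B1)** $\Box(\varphi\to\psi)$ implies $\varphi\rhd\psi$. The relation $\rhd$ is transitive. Also, $(\varphi\vee\psi)\rhd\chi$ iff $\varphi\rhd\chi$ and $\psi\rhd\chi$.
- **(B2)** If $\pi$ is $\Pi_k$, then $\varphi\rhd\psi$ implies $(\varphi\wedge\pi)\rhd(\psi\wedge\pi)$.

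Let $\mathrm{Ref}(p,\varphi)$ be the $\Pi_k$ formula "$p$ is a $T$-proof of $\pi\to\neg\varphi$ for some true $\Pi_k$ sentence $\pi$". The usual *small reflection* principle (cf. [2, 6]) says that, for each sentence $\varphi$,
$$\mathrm{PA}\vdash\forall p\ \Box\big(\varphi\to\forall q\le\bar p\ \neg\mathrm{Ref}(q,\varphi)\big).\tag{SR}$$
To prove it, inspect each proof $q\le p$ and apply the Tarski biconditional for the sentence $\pi$ in its conclusion.

## 3. Realizing frames in arithmetic

The construction uses a Solovay function [13]. A second choice is then made by least refutations, in the spirit of the completeness proofs for ILM [8, 17]. Letting a proof act only when a $\Pi_2$ condition has been verified up to its size adapts the idea of Quinsey's proof. Condition (F2) lets us make the second choice monotonically, and this keeps upsets $\Pi_k$.

Let a $k$-frame be given, possibly empty. A *pair* will mean a pair $x\le z$ in $W$. Let a $\Pi_2$ sentence $Q_{xz}$ be given for each pair. Add a new point $0$, put $W_0=W\cup\{0\}$ and $R[0]=W$, and make $0$ comparable under $\le$ only with itself. Inside PA, let $S_0$ denote the reflexive transitive closure on $W$ of $\{(x,z):Q_{xz}\}$.

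**Proposition 6.** One can compute sentences $L_w$ $(w\in W_0)$ such that PA proves:

- **(a)** Exactly one $L_w$ holds. For each upset $Z\subseteq W_0$, $L_Z$ is equivalent to a $\Pi_k$ sentence, which can be computed.
- **(b)** $L_w\to\Box L_{R[w]}$, for $w\in W$.
- **(c)** $L_w\to\big(L_x\rhd L_Z\leftrightarrow\exists z\in Z\ xS_wz\big)$, for $w\in W_0$, $x\in R[w]$ and $Z\subseteq W_0$.

Moreover:

- **(d)** $L_0$ is true if $T$ is $\Sigma_1$-sound, or if $R$ is empty on $W$.

### Construction

We define the following by simultaneous diagonalization:

- sentences $L_w$, for $w\in W_0$;
- sentences $P_{xz}=\forall n\exists m\,\theta_{xz}(n,m)$ with $\theta_{xz}\in\Delta_0$, for each pair;
- $\Pi_2$ formulas $E_{y,J}(n)$, for $y\in W$ and each set $J$ of pairs.

The next definitions make sense in PA for any list of formulas of these shapes. Put
$$D(p,s)=\{(x,z):\forall n\le p\ \exists m\le s\ \theta_{xz}(n,m)\}.$$
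This set of pairs decreases with $p$ and increases with $s$.

Define a primitive recursive function $h$ with $h(0)=0$. Let $h(s+1)$ be the first $y\in R[h(s)]$, in a fixed enumeration of $W$, such that for some $J$ and some $n\le s$,
$$s\text{ is a $T$-proof of }\neg\big(L_y\wedge E_{y,J}(\bar n)\big)\quad\text{and}\quad D(n,s+1)\subseteq J.$$
If there is no such $y$, let $h(s+1)=h(s)$. By (F1), $h$ has a limit $\ell$. Let $t$ be least with $h(t)=\ell$.

Put $U(t)=\{\ell\}$. For $p<t$, let $U(p)$ be the least set containing $\ell$ and closed under the rule
$$x\in U(p),\quad(x,z)\in D(p,t),\quad h(p)Rz\quad\Longrightarrow\quad z\in U(p).$$
Every member of $U(p)$ is $\ge\ell$. If $p<t$, then $h(p)R\ell$. Since $D(p,t)$ and $R[h(p)]$ decrease with $p$,
$$U(q)\subseteq U(p)\subseteq R[h(p)]\qquad(p<t,\ \ p\le q\le t).\tag{1}$$

The *candidates* are $(\ell,t)$ and all $(z,p)$ such that $p<t$, $z\in U(p)$ and $\mathrm{Ref}(p,L_z)$. Call the first coordinate of a candidate its *world*. By (F2), the worlds of candidates are pairwise comparable.

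Among the candidates whose world is $\le$-greatest, choose one with least second coordinate, breaking ties by the fixed enumeration. Call it the *winner*, and call its world $g$. We have $\ell\le g$, and so $g=0$ iff $\ell=0$.

The fixed point equations are
$$L_w\leftrightarrow g=w,$$
$$E_{y,J}(n)\leftrightarrow\ell=y\wedge D(n,t)\subseteq J,$$
$$P_{xz}\leftrightarrow(\ell=0\wedge Q_{xz})\vee(g\in W\wedge xS_gz).$$

We check that the right sides have the required complexity. The statement "$(\ell,t)=(y,u)$" is $\Pi_1$, and PA proves that exactly one $(y,u)$ satisfies it. So substituting $\ell,t$ into a $\Pi_j$ formula, $j\ge2$, gives a $\Pi_j$ formula. This handles $E_{y,J}$.

For an upset $Z$, we have $g\in Z$ iff *some* candidate has its world in $Z$. This is a bounded disjunction of $\Pi_k$ conditions on $\ell,t$. Hence "$g\in Z$" is $\Pi_k$.

If $k=2$, then $\{w\in W:xS_wz\}$ is an upset by (F4), so the right side for $P_{xz}$ is $\Pi_2$. If $k\ge3$, then (F4) lets us replace $g$ by $\ell$ there, and it is again $\Pi_2$.

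The diagonal lemma therefore applies, effectively, and (a) holds.

### Verification

Argue in PA and assume $L_w$. Let $\ell_0,t_0$ be the values of $\ell,t$. Then $R[\ell_0]=R[w]$, and $h(s)=\ell_0$ for all $s\ge t_0$.

Let $J_0=\{(x,z):P_{xz}\}$. By the fixed point equations, $J_0\subseteq R[w]^2$, and $S_w$ is the reflexive transitive closure of $J_0$ on $R[w]$.

When we reason inside $T$, the symbols $\ell,t,g,U$ keep their definitions. Objects chosen outside $T$ enter as numerals, and true primitive recursive facts about them are provable in $T$.

**Claim 1.** If $w\ne0$, then $T\vdash\ell_0R\ell$.

Since $h$ moved to $\ell_0$ at time $t_0$, there are $J,n$ such that $D(n,t_0)\subseteq J$ and $T$ refutes $L_{\ell_0}\wedge E_{\ell_0,J}(\bar n)$.

Reason in $T$ and suppose $\ell=\ell_0$. Then $t=t_0$, so $E_{\ell_0,J}(\bar n)$ holds. If the winner $(z,q)$ had $q<t_0$, we would have both $L_z$ and $\mathrm{Ref}(q,L_z)$, contrary to (SR). So the winner is $(\ell_0,t_0)$ and $L_{\ell_0}$ holds, a contradiction. Thus $h$ moves again after $t_0$, and $\ell_0R\ell$.

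**Claim 2.** For each $p\ge t_0$, $T$ proves: if $\ell\ne0$, then $t>p$, and the winner $(g,q)$ satisfies $q>p$ and $g\in U(p)$.

Reason in $T$, assuming $\ell\ne0$. We have $\ell\ne\ell_0=h(p)$, by Claim 1 if $w\ne0$ and by assumption otherwise. Hence $t>p$. Either $q=t$ or $\mathrm{Ref}(q,L_g)$ holds, and in the latter case (SR) gives $q>p$. So $g\in U(q)\subseteq U(p)$ by (1).

**Proof of (b).** By the two claims and (1), $T$ proves $g\in U(t_0)\subseteq R[\ell_0]=R[w]$.

**Proof of (c), right to left.** By (B1) it suffices to show $L_x\rhd L_z$ for $(x,z)\in J_0$. Suppose $\pi$ is $\Pi_k$ and $T\vdash\pi\to\neg L_z$. Take a proof $p\ge t_0$ of this. Since $P_{xz}$ holds, collection gives $s\ge p$ with $(x,z)\in D(p,s)$.

Reason in $T$ and assume $\pi\wedge L_x$. Then $\ell\ne0$. Apply Claim 2 to $s$ and to $p$. We get $t>s$, and the winner $(x,q)$ has $q>p$ and $x\in U(p)$.

Now $(x,z)\in D(p,t)$ and $h(p)=\ell_0Rz$, so $z\in U(p)$. Since $\pi$ holds, so does $\mathrm{Ref}(p,L_z)$. Thus $(z,p)$ is a candidate with $z\ge x$ and $p<q$. This contradicts the choice of the winner.

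Hence $T\vdash\pi\to\neg L_x$, as required.

**Proof of (c), left to right.** Suppose $S_w[x]\cap Z=\emptyset$. Choose $n\ge t_0$ so large that every false $P_{uv}$ has a counterexample $\le n$. Then $D(n,s)\subseteq J_0$ for all $s$. Let $E$ be the $\Pi_2$ sentence $E_{x,J_0}(\bar n)$.

The sentence $E$ is consistent with $T+L_x$. Otherwise some $s\ge n$ would prove $\neg(L_x\wedge E)$. Since $h(s)=\ell_0Rx$, the function $h$ would then move at $s+1>t_0$.

Now reason in $T+E$. We have $\ell=x\ne0$, so $g\in U(n)$ by Claim 2. Also $D(n,t)\subseteq J_0$, so $U(n)\subseteq S_w[x]$. Hence $\neg L_Z$.

So $E$ is inconsistent with $T+L_Z$, and $L_x\rhd L_Z$ fails.

**Proof of (d).** Suppose $L_w$ is true in $\mathbb N$ with $w\ne0$. By Claim 1, $T$ proves the false $\Sigma_1$ sentence $\exists s\ \ell_0Rh(s)$. So $T$ is not $\Sigma_1$-sound. If $R$ is empty on $W$, this sentence is refutable, contrary to the consistency of $T$. ∎

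## 4. First consequences

**Proof of Theorem 1.** Regard $W$ as a $k$-frame with $R$ and all $S_w$ empty. Put $Q_{xx}=\top$ and apply Proposition 6. Then $L_0$ is true and $S_0=S$.

Fix a maximal $m\in W$. Put $\varphi_m=L_m\vee L_0$, and $\varphi_w=L_w$ for $w\ne m$. Each $\varphi_Z$ is equivalent to $L_Z$ or to $L_{Z\cup\{0\}}$, so (a) gives statements 1 and 2.

By (c), $L_x\rhd\varphi_Z$ iff $S[x]$ meets $Z$. If $S[m]$ meets $Z$, then $m\in Z$, so also $L_0\rhd\varphi_Z$. Statement 3 now follows from (B1). ∎

**Sharpness of Theorem 1.** Suppose $y,z$ are incomparable and both lie above $x$. Take $Q_{xy}$ and $Q_{xz}$ true, and suppose that the conclusion of the theorem holds.

Let $\sigma$ and $\tau$ be the $\Sigma_k$ sentences $\neg\varphi_{\{v:\,v\ge y\}}$ and $\neg\varphi_{\{v:\,v\ge z\}}$. Then $\varphi_y$ implies $\tau\wedge\neg\sigma$, and $\varphi_z$ implies $\sigma\wedge\neg\tau$. So they respectively imply the incompatible $\Sigma_k$ sentences "$\tau$ has a witness below every witness of $\sigma$" and "$\sigma$ has a witness below every witness of $\tau$".

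Since $\varphi_x\rhd\varphi_y$ and $\varphi_x\rhd\varphi_z$, the theory $T+\varphi_x$ proves both sentences. Hence $\varphi_x\rhd\varphi_\emptyset$, contrary to statement 3. ∎

**Proof of Corollary 2.** Let $W$ be the disjoint union of chains $x_Y<z_Y$, one for each $Y\subseteq\{1,\dots,n\}$. Let $Q_{x_Yz_Y}$ say that $a_i\preceq a_j$ for some $i\in Y$ and $j\notin Y$. Let $\psi_i$ be the $\Pi_k$ sentence that Theorem 1 assigns to the upset consisting of all $z_Y$ and those $x_Y$ with $i\in Y$.

Then $\psi_i\rhd\psi_j$ iff $Q_{x_Yz_Y}$ is true for every $Y$ containing $i$ and omitting $j$. This holds if $a_i\preceq a_j$. Otherwise $Y=\{l:a_i\preceq a_l\}$ is a counterexample. ∎

**Lemma 7.** Apply Proposition 6 to the frame of a $k$-model, and let $*$ be a realization. Call $A$ *correct* if, for each $w\in W$, $\mathrm{PA}+L_w$ proves $A^*$ when $w\Vdash A$ and proves $\neg A^*$ otherwise. If all variables are correct, then all formulas are correct.

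*Proof.* Use induction on formulas. The Boolean steps are immediate. For $A\rhd B$ at $w$, put
$$X=\{x\in R[w]:x\Vdash A\},\qquad Z=\{z\in W:z\Vdash B\}.$$
By (b) and the induction hypothesis, $\mathrm{PA}+L_w$ proves $\Box(A^*\leftrightarrow L_X)$ and $\Box(B^*\leftrightarrow L_Z)$. By (B1) and (c), it proves that $A^*\rhd B^*$ is equivalent to $\forall x\in X\,\exists z\in Z\ xS_wz$. This is the forcing clause. ∎

**Proof of Theorem 3, (3)⇒(1).** Suppose $w\nVdash F$ in a $k$-model. Apply Proposition 6 with any $Q_{xz}$, and put $p^*=L_{\{v:\,v\Vdash p\}}$. By (a) this is a realization, and all variables are correct. By Lemma 7, $\mathrm{PA}+L_w\vdash\neg F^*$. By (d) and (c), $L_w\rhd\bot$ is false, so $T+L_w$ is consistent. Hence $T\nvdash F^*$. ∎

## 5. Extracting finite models from arithmetic

**Proposition 8.** If $\mathrm{PA}+F^*$ is consistent for some realization $*$, then $F$ is forced at some world of a $k$-model whose size is bounded by a computable function of $F$.

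We obtain (F2) by Rosser's device of comparing witnesses. We obtain finiteness from the second incompleteness theorem.

### Atoms

Let $\Phi$ be the set of subformulas of $F$, and let $n=|\Phi|$. List the following $\Sigma_k$ sentences as $\sigma_1,\dots,\sigma_m$, where $m\le2n$:

- $\neg A^*$, for each $\Pi$-variable or $\rhd$-formula $A\in\Phi$;
- if $k\ge3$, also $A^*$ for each $\rhd$-formula $A\in\Phi$.

Write $\sigma_i$ as $\exists u\,\eta_i(u)$ with $\eta_i\in\Pi_{k-1}$. Inside PA, the *history* is the list of those $i$ for which $\sigma_i$ holds, ordered by least witness, with ties broken by index.

For a fixed list $\lambda$, the statement "$\lambda$ is an initial segment of the history" is $\Sigma_k$. Indeed, it says that for some $u$, $\lambda$ is an initial segment of the list obtained from the witnesses $\le u$. Consequently "the history is an initial segment of $\lambda$" is $\Pi_k$. It denies the preceding statement for each of the finitely many lists that are not initial segments of $\lambda$.

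An *atom* is a PA-consistent sentence that specifies the history and the truth value of $A^*$ for every $A\in\Phi$. We take one sentence for each such specification. Write $A\in\alpha$ if the atom $\alpha$ specifies that $A^*$ is true. There are at most $a=2^n(2n+1)^{2n}$ atoms, and PA proves that exactly one of them holds.

Put $\alpha\le\beta$ if the history specified by $\beta$ is an initial segment of that specified by $\alpha$. This preorder satisfies (F2). It has two further properties.

- The sentence $\pi_\alpha=\bigvee_{\beta\ge\alpha}\beta$ is $\Pi_k$.
- If $\alpha\le\beta$, then every $\Pi$-variable or $\rhd$-formula in $\alpha$ is in $\beta$. For $k\ge3$, the two atoms contain the same $\rhd$-formulas.

Call a set $X$ of atoms *$\alpha$-closed* if, whenever $(C\rhd D)\in\alpha$ and $C\in\beta\in X$, there is $\gamma\in X$ with $\beta\le\gamma$ and $D\in\gamma$.

Let $\mathcal B$ be the set of Boolean combinations of $\Sigma_1$ sentences. Every such sentence is $\Pi_k$, since $k\ge2$. For a nonempty set $X$ of atoms, put
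$$T_X=T+\{\delta\in\mathcal B:\ T\vdash\beta\to\delta\text{ for some }\beta\in X\}.$$
Let $\kappa_X$ be the $\Pi_1$ sentence $\mathrm{Con}(T_X)$, formed from this $\Sigma_1$ definition of the axioms.

**Lemma 9.** Suppose $A\rhd B$ belongs to $\Phi$ but not to $\alpha$. Then $\mathrm{PA}+\alpha\vdash\bigvee_X\kappa_X$, where $X$ ranges over the $\alpha$-closed sets in which some atom contains $A$ and no atom contains $B$.

*Proof.* Argue in $\mathrm{PA}+\alpha$. Some $\Pi_k$ sentence $\pi$ is consistent with $T+A^*$ but not with $T+B^*$. Take a definable complete consistent theory $\Theta\supseteq T+\pi+A^*$. Let $\Theta_\Pi$ be its set of $\Pi_k$ sentences, and put
$$X=\{\beta:\ T+\Theta_\Pi+\beta\text{ is consistent}\}.$$
The atom that belongs to $\Theta$ is in $X$ and contains $A$. Since $\pi\in\Theta_\Pi$, no atom of $X$ contains $B$.

Let $(C\rhd D)\in\alpha$ and $C\in\beta\in X$. For each finite conjunction $\rho$ from $\Theta_\Pi$, the $\Pi_k$ sentence $\rho\wedge\pi_\beta$ is consistent with $T+C^*$, and hence with $T+D^*$. So $T+\Theta_\Pi+\pi_\beta+D^*$ is consistent. It is therefore consistent with one of the finitely many atoms, say $\gamma$. Then $\gamma\in X$, $\beta\le\gamma$ and $D\in\gamma$. Thus $X$ is $\alpha$-closed.

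Finally, suppose $\beta\in X$, $\delta\in\mathcal B$ and $T\vdash\beta\to\delta$. If $\neg\delta$ were in $\Theta$, it would follow from $T+\Theta_\Pi$, contrary to $\beta\in X$. So $T_X\subseteq\Theta$, and $\kappa_X$ holds. ∎

### States

A *state* is the set of $\mathcal B$-sentences true in some model of PA. For a state $b$, put
$$\mathrm{Pr}(b)=\{\varphi:\Box\varphi\in b\},\qquad K(b)=\{X:\kappa_X\in b\}.$$
The theory $\mathrm{Pr}(b)$ is deductively closed, though possibly inconsistent. It contains $T$ and every $\Sigma_1$ sentence of $b$. So if a state $c$ is consistent with $\mathrm{Pr}(b)$, then $c$ contains every $\Sigma_1$ sentence of $b$. In that case
$$\mathrm{Pr}(b)\subseteq\mathrm{Pr}(c)\quad\text{and}\quad K(c)\subseteq K(b).\tag{2}$$

**Lemma 10.** If $X\in K(b)$, there is a state $b^X$ such that $K(b^X)\subsetneq K(b)$ and $\mathrm{Pr}(b)+b^X+\beta$ is consistent for every $\beta\in X$.

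*Proof.* Let $M\models\mathrm{PA}+b$. By the formalized second incompleteness theorem, $M\models\mathrm{Con}(T_X+\neg\kappa_X)$. Consider the theory
$$V=\mathrm{PA}+\neg\kappa_X+\{\delta\in\mathcal B:\ (\beta\to\delta)\in\mathrm{Pr}(b)\text{ for some }\beta\in X\}.$$
Each axiom of $V$ is, in $M$, an axiom of $T_X+\neg\kappa_X$. So $V$ is consistent. Let $b^X$ be the state of a model of $V$.

Suppose $\mathrm{Pr}(b)+b^X+\beta$ were inconsistent for some $\beta\in X$. Then $(\beta\to\neg\delta)\in\mathrm{Pr}(b)$ for some $\delta\in b^X$. This gives $\neg\delta\in V$, a contradiction.

Now (2) gives $K(b^X)\subseteq K(b)$. The inclusion is strict because $\neg\kappa_X\in b^X$. ∎

### The model

Let $b_0$ be the state of a model of $\mathrm{PA}+F^*$. Let $\mathcal S$ be the closure of $\{b_0\}$ under the operations $b\mapsto b^X$ for $X\in K(b)$, with one choice of $b^X$ for each $b$ and $X$. Each step shrinks $K$. So $|\mathcal S|\le(N+1)^N$, where $N=2^a$.

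The worlds are the triples $(b,X,\alpha)$ such that $b\in\mathcal S$, $X$ is a set of atoms, $\alpha\in X$, and $\mathrm{PA}+b+\alpha$ is consistent. There are at most $aN(N+1)^N$ of them. A variable of $\Phi$ holds at $(b,X,\alpha)$ iff it belongs to $\alpha$. Other variables hold nowhere. Define:

- $(b,X,\alpha)\,R\,(c,Y,\beta)$ iff $K(c)\subsetneq K(b)$ and $\mathrm{Pr}(b)+c+\beta$ is consistent;
- $(b,X,\alpha)\le(c,Y,\beta)$ iff $b=c$ and $\alpha\le\beta$.

For $w=(b,X,\alpha)$, call $(c,Y)$ *$w$-closed* if $Y$ is $\alpha$-closed and $(c,Y,\beta)\in R[w]$ for all $\beta\in Y$. For $x=(c,Y,\beta)$ and $z$ in $R[w]$, define:

- $xS_wz$ iff $x\le z$ and, in case $(c,Y)$ is $w$-closed, the second coordinate of $z$ is $Y$.

Condition (F1) follows from (2), and (F2) and (F3) are immediate. For (F4), note that $R[w]$ depends only on the state of $w$. If $w\le v$, then every $v$-closed pair is $w$-closed, so $S_w\subseteq S_v$. For $k\ge3$ the closed pairs coincide, so $S_w=S_v$. Each $\Pi$-variable holds on an upset. We therefore have a $k$-model.

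**Lemma 11.** For $A\in\Phi$ and $w=(b,X,\alpha)$, we have $w\Vdash A$ iff $A\in\alpha$.

*Proof.* Use induction. The Boolean steps follow from the consistency of atoms. Consider $A\rhd B$, and fix $M\models\mathrm{PA}+b+\alpha$.

Suppose $(A\rhd B)\in\alpha$. Let $x=(c,Y,\beta)\in R[w]$ with $A\in\beta$. If $(c,Y)$ is $w$-closed, closure provides an $S_w$-successor $(c,Y,\gamma)$ of $x$ with $B\in\gamma$.

If $(c,Y)$ is not $w$-closed, we claim that $\mathrm{Pr}(b)+c+\pi_\beta+B^*$ is consistent. Otherwise $M\models\Box(\delta\wedge\pi_\beta\to\neg B^*)$ for some $\delta\in c$. Since $\delta\wedge\pi_\beta$ is $\Pi_k$ and $M\models A^*\rhd B^*$, we get $M\models\Box(\delta\wedge\pi_\beta\to\neg A^*)$. This contradicts the consistency of $\mathrm{Pr}(b)+c+\beta$.

By the claim, some atom $\gamma\ge\beta$ containing $B$ is consistent with $\mathrm{Pr}(b)+c$. Then $(c,\{\gamma\},\gamma)$ is an $S_w$-successor of $x$. In both cases $x$ has an $S_w$-successor forcing $B$, so $w\Vdash A\rhd B$.

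Now suppose $(A\rhd B)\notin\alpha$. Lemma 9, applied in $M$, gives an $\alpha$-closed $Y\in K(b)$ in which some atom $\beta$ contains $A$ and no atom contains $B$. By Lemma 10, $(b^Y,Y)$ is $w$-closed. So $(b^Y,Y,\beta)\in R[w]$ forces $A$ and has no $S_w$-successor forcing $B$. ∎

Let $\alpha$ be the atom true in the chosen model of $\mathrm{PA}+F^*$. Then $(b_0,\{\alpha\},\alpha)\Vdash F$. This proves Proposition 8. ∎

**End of the proof of Theorem 3.** Proposition 8, applied to $\neg F$, gives (1)⇒(2). The implication (2)⇒(3) is trivial.

If $F$ is not $k$-valid, then $\mathrm{PA}+\neg F^*$ is consistent for some $*$, by §4. So $F$ fails in a model within the bound of Proposition 8. Checking all models up to that size decides $k$-validity. ∎

## 6. The true laws: proof of Theorem 4

**Necessity.** Suppose $\mathbb N\models F^*$. Carry out §5 with $b_0$ the state of $\mathbb N$, and let $\alpha$ be the true atom. Let $X$ be the set of atoms consistent with $T$ together with all true $\Pi_k$ sentences. Then $\alpha\in X$. The closure argument in Lemma 9, applied to $\Theta=\mathrm{Th}(\mathbb N)$, shows that $X$ is $\alpha$-closed.

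Every true $\Sigma_k$ sentence follows from a true $\Pi_{k-1}$ instance. So the true $\Pi_k$ sentences determine the history, and all atoms of $X$ specify the same history as $\alpha$.

By Lemma 11, $r=(b_0,X,\alpha)$ and $Z=\{(b_0,X,\beta):\beta\in X\}$ are as required. The model has computably bounded size, so decidability will follow from the converse.

**Sufficiency.** Let a $k$-model, $r$ and $Z$ be given. By (i) and (F4), all worlds of $Z$ force the same $\rhd$-formulas and the same $\Pi$-variables. They all lie outside $W'=R[r]$.

The restriction of the model to $W'$ is a $k$-model with unchanged forcing. Apply Proposition 6 to it, with $Q_{xz}=\top$ if $xS_rz$ and $Q_{xz}=\bot$ otherwise. Then $S_0=S_r$ provably, and $L_0$ is true.

We split $L_0$ into pieces indexed by $Z$. Order $\omega\times Z$ lexicographically, using a fixed enumeration of $Z$. By diagonalization, choose sentences $\Lambda_z$ $(z\in Z)$ such that $\Lambda_z$ says:

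> the least $(p,y)$ with $\mathrm{Ref}(p,\Lambda_y)$ has $y=z$, or there is no such $(p,y)$ and $z=r$.

PA proves that exactly one $\Lambda_z$ holds. In $\mathbb N$ there is no such $(p,y)$. For the least one, $\Lambda_y$ would be true and also refutable from $T$ and a true sentence. So $\Lambda_r$ is true.

Next, $\mathrm{PA}\vdash\top\rhd\Lambda_z$. To see this, argue in PA and let $p$ be a $T$-proof of $\pi\to\neg\Lambda_z$, with $\pi\in\Pi_k$. In $T+\pi$ we have $\mathrm{Ref}(p,\Lambda_z)$. The least $(q,y)$ with $\mathrm{Ref}(q,\Lambda_y)$ then has $q\le p$, and $\Lambda_y$ holds. This contradicts (SR), so $T\vdash\neg\pi$.

For $z\in Z$ put $L_z=L_0\wedge\Lambda_z$. PA proves that exactly one $L_w$ with $w\in W'\cup Z$ holds. Since $\{0\}$ is an upset, $L_0$ is $\Pi_k$. So (B1) and (B2) give
$$\mathrm{PA}\vdash L_y\rhd L_z\qquad(y,z\in Z).\tag{3}$$

Write $[A]=\{w\in W'\cup Z:w\Vdash A\}$ and put $p^*=L_{[p]}$. A $\Pi$-variable holds on all of $Z$ or on none of it, so its image is $\Pi_k$ by (a). We show by induction that
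$$\mathrm{PA}\vdash A^*\leftrightarrow L_{[A]}$$
for each subformula $A$ of $F$.

Only a subformula $C\rhd D$ needs attention. Under the assumption $L_w$ with $w\in W'$, Lemma 7 applies. It remains to argue in $\mathrm{PA}+L_0$.

- Suppose $r\Vdash C\rhd D$. For $x\in[C]\cap W'$, (c) gives $L_x\rhd L_{[D]\cap W'}$. For $x\in[C]\cap Z$, (ii) and (3) give $L_x\rhd L_{[D]\cap Z}$. By (B1) and the induction hypothesis, $C^*\rhd D^*$.
- Suppose $r\nVdash C\rhd D$. Some $x\in[C]\cap W'$ has no $S_0$-successor in $Y=([D]\cap W')\cup\{0\}$. By (c), $L_x\rhd L_Y$ fails. Since $L_x$ provably implies $C^*$, and $D^*$ provably implies $L_Y$, the sentence $C^*\rhd D^*$ fails too.

This completes the induction. Since $L_r$ is true and $r\Vdash F$, the sentence $F^*$ is true. ∎

## 7. No finite axiomatization: proof of Theorem 5

In this section all variables are ordinary. Put
$$I=(q\rhd\neg q)\wedge\neg(\neg q\rhd q),\qquad I'=(\neg q\rhd q)\wedge\neg(q\rhd\neg q),$$
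$$G_0=\Diamond p_0\wedge(p_0\rhd I),\qquad G_{i+1}=(p_i\rhd p_{i+1})\wedge\Diamond G_i,$$
$$N_n=\neg\big((p_n\rhd I')\wedge\Diamond G_n\big).$$

**Each $N_n$ is $2$-valid.** Induction on $i$, using (F1) and (F3), shows the following. If $w\Vdash G_i$, then there are worlds $x,y,y'$ with
$$x\le y\Vdash I,\qquad x\le y'\Vdash p_i,\qquad y'\in R[w].$$
So if $N_n$ fails at some world, then some $x$ lies below both a world forcing $I$ and a world forcing $I'$. These two worlds are comparable by (F2). By (F4), every $\rhd$-formula forced at the lower one is forced at the upper one. This is incompatible with $I$ and $I'$.

**A structure refuting $N_n$.** The forcing clause does not mention $\le$, so it makes sense in the following structure $\mathbb G_n$. Its worlds lie in three layers:

- $a$ and $b$, with no $R$-successors;
- $u,z_0,\dots,z_{n+1}$, each with $R$-successors exactly $a$ and $b$;
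- $w_0,\dots,w_{n+1}$, where the $R$-successors of $w_j$ are both lower layers and all $w_i$ with $i<j$.

Each $S_v$ is the identity on $R[v]$, with the following pairs added.

| World $v$ | Pair added to $S_v$ |
|---|---|
| $u$ | $(a,b)$ |
| $z_{n+1}$ | $(b,a)$ |
| $w_0$ | $(z_0,u)$ |
| $w_{i+1}$, for $0\le i\le n$ | $(z_i,z_{i+1})$ |

Let $q$ hold only at $a$, and let $p_i$ hold only at $z_i$. Then $u\Vdash I$, $z_{n+1}\Vdash I'$, and $w_i\Vdash G_i$ for $i\le n$. So $N_n$ fails at $w_{n+1}$.

**Deleting one pair gives a $2$-frame.** For $i\le n$, obtain $\mathbb G_n^i$ by deleting $(z_i,z_{i+1})$ from $S_{w_{i+1}}$. Equip it with the preorder generated by
$$a\le b\le a,\qquad z_0\le\dots\le z_i\le u,\qquad z_{i+1}\le\dots\le z_{n+1}.$$
Conditions (F1)–(F4) hold by inspection.

**Formulas with few variables do not detect the deletion.** Let $n\ge2^m$, and consider any valuation of $m$ variables on $\mathbb G_n$. Two worlds $z_i,z_j$, with $i\ne j$ and $i,j\le n$, agree on these variables. They have the same $R$-successors, and $S_{z_i}=S_{z_j}$. So they force the same formulas in these variables.

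We claim that $\mathbb G_n$ and $\mathbb G_n^i$ force the same such formulas at every world. In the induction, the only possible change is that some $A\rhd B$ forced at $w_{i+1}$ in $\mathbb G_n$ might fail there after the deletion, with $z_i$ as the counterexample.

But $z_j$ is its own only $S_{w_{i+1}}$-successor in $\mathbb G_n$. So $z_j\Vdash A\to B$, and hence $z_i\Vdash A\to B$. Thus $z_i$ is not a counterexample, and the claim follows.

Consequently, every $2$-valid formula with at most $m$ variables holds throughout $\mathbb G_n$ under every valuation. This property is preserved by modus ponens, necessitation and substitution, and also by replacement of equivalents. The $2$-valid formula $N_n$ lacks it. So $N_n$ is not derivable from the $2$-valid formulas with at most $m$ variables. ∎

## References

1. J. E. Quinsey, *Some Problems in Logic: Applications of Kripke's Notion of Fulfilment*, D.Phil. thesis, Oxford, 1980; arXiv:1904.10540.
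2. D. Guaspari, Partially conservative extensions of arithmetic, *Trans. Amer. Math. Soc.* 254 (1979), 47–68.
3. P. Lindström, On partially conservative sentences and interpretability, *Proc. Amer. Math. Soc.* 91 (1984), 436–443.
4. P. Hájek, Partial conservativity revisited, *Comment. Math. Univ. Carolin.* 28 (1987), 679–690.
5. P. Lindström, A theorem on partial conservativity in arithmetic, *J. Symbolic Logic* 76 (2011), 341–347.
6. T. Kurahashi, Y. Okawa, V. Yu. Shavrukov and A. Visser, On Guaspari's problem about partially conservative sentences, arXiv:1909.02761.
7. H. Kogure and T. Kurahashi, Doubly partially conservative sentences, arXiv:2503.12373.
8. P. Hájek and F. Montagna, The logic of $\Pi_1$-conservativity, *Arch. Math. Logic* 30 (1990), 113–123.
9. K. N. Ignatiev, *Partial conservativity and modal logics*, ITLI Prepublication X-91-04, Amsterdam, 1991.
10. Y. Okawa, Unary interpretability logics for sublogics of the interpretability logic IL, arXiv:2206.03677.
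11. E. Ianovski, R. Miller, K. M. Ng and A. Nies, Complexity of equivalence relations and preorders from computability theory, arXiv:1302.0580.
12. R. Miller and K. M. Ng, Finitary reducibility on equivalence relations, arXiv:1406.3646.
13. R. M. Solovay, Provability interpretations of modal logic, *Israel J. Math.* 25 (1976), 287–304.
14. D. de Jongh and F. Veltman, Provability logics for relative interpretability, in *Mathematical Logic*, Plenum, 1990, 31–42.
15. S. Feferman, Arithmetization of metamathematics in a general setting, *Fund. Math.* 49 (1960), 35–92.
16. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
17. A. Berarducci, The interpretability logic of Peano arithmetic, *J. Symbolic Logic* 55 (1990), 1059–1089.
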